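\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{Rels}{Related Works}
\newtheorem*{Out}{Outline of the paper}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\spz}{sp}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Knum}{K_{\mathrm{num}}}
\newcommand{\Hev}{H^{\mathrm{ev}}}
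\newcommand{\Hodd}{H^{\mathrm{odd}}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\QB}{\mathbb{Q}}
\newcommand{\RB}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\YC}{\mathcal{Y}}

\title[Disconnectedness via elementary modifications]{Disconnectedness of stability manifolds via elementary modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bridgeland stability condition, elementary modification, spherical twist, quintic threefold.}
\subjclass[2020]{14F08 (primary), 14D05, 14J32 (secondary).}

\begin{document}

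\begin{abstract}
Ouchi and Yoshida showed that the stability manifold has infinitely many connected components for a general quintic threefold and for several other classes of varieties.
We give a shorter proof, which does not use stability conditions over a base.
Langton's elementary modifications carry any stability condition from the special fiber of a family over $\mathbb{C}[[s]]$ to the generic fiber.
Doing this along two valuations of one field gives an inequality between phases that holds on a whole component and is violated by powers of spherical twists.
The proof also removes the finite Albanese hypothesis from the statement on products.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

For a smooth complex projective variety $X$, let $\Stab(X)$ be the manifold of Bridgeland stability conditions \cite{Bri07} on $D^b(X)$ that have the support property with respect to the numerical Grothendieck group $\Knum(X)$.
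It is nonempty by \cite{Li26,LLL26,Che26}, and the construction singles out a connected component $\Stab^\dagger(X)$.

Nordskova \cite{Nor26} discovered that $\Stab(X)$ can be disconnected.
Her argument needs a symmetry of $X$ that takes a spherical object to an orthogonal one.
On a very general quintic, a field automorphism of $\CB$ serves this purpose.
Ouchi and Yoshida \cite{OY26} reached a Zariski open set of quintics, and many other varieties, where no such symmetry need be available.
They run Nordskova's argument on the geometric generic fiber of a family and return to the closed fibers through the theory of stability conditions over a base \cite{BLM21,LLL26}.

We show that this theory can be avoided.
One never has to specialize a stability condition.
It is enough to pass from the closed fiber to the generic fiber, and over a complete discrete valuation ring this can be done by hand for every stability condition.

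\subsection{Results}

\begin{thm}[See Theorem~\ref{thm:twists} and Sections~\ref{sec:curves} and~\ref{sec:spinor}]\label{thm:main}
Let $X=Y\times M$, where $M$ is any smooth projective variety, possibly a point, and $Y$ is one of the following:
\begin{enumerate}
\item a general quintic threefold;
\item a general Calabi--Yau threefold of multidegree $(2,4)$, $(3,3)$, $(2,2,3)$ or $(2,2,2,2)$ in projective space;
\item a Dwork quintic $\{x_0^5+\dots+x_4^5=5\psi x_0\cdots x_4\}$ with $\psi^5\ne1$;
\item a smooth divisor of degree $n+1$ on a smooth quadric in $\PB^{n+2}$, for odd $n\geq3$;
\item $\Bl_C\PB^n$, where $C$ is a smooth divisor of degree $n+1$ on a smooth quadric in $\PB^n$, for odd $n\geq3$;
\item the blow-up of the quintic del Pezzo threefold $V_5$ at a general point.
\end{enumerate}
Then $D^b(X)$ has an autoequivalence $\Psi$, acting trivially on $\Knum(X)$, such that the components $\Psi^p\Stab^\dagger(X)$, $p\in\ZZ$, are pairwise distinct.
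Hence each central charge of $\Stab^\dagger(X)$ occurs in infinitely many components of $\Stab(X)$.
\end{thm}

Here a divisor of degree $n+1$ is one cut out by a form of that degree.
When $M$ has finite Albanese morphism, this is the main theorem \cite[Theorem~0.1]{OY26}.
The proof rests on the following inequality, in which spherical objects play no role.

\begin{thm}[See Theorem~\ref{thm:overlap} and Lemma~\ref{lem:num}]\label{thm:intro-overlap}
Let $X=\XC_b$ be a fiber of a smooth projective family $\XC\to B$ over a smooth quasi-projective variety, and suppose that restrictions of perfect complexes on $\XC$ span $\Knum(X)_\QB$.
Let $T\to B$ be a morphism from a smooth irreducible variety, let $t_1,t_2\in T(\CB)$ lie over $b$, and let $\EC\in\Perf(\XC_T)$ be nonzero on the generic fiber.
Then
\[
\phi^-_\sigma(\EC_{t_1})\leq\phi^+_\sigma(\EC_{t_2})
\qquad\text{for all }\sigma\in\Stab^\dagger(X).
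\]
\end{thm}

To prove it, we take formal arcs in $T$ centered at $t_1$ and $t_2$ with the same geometric generic point.
A stability condition $\sigma$ on $X$ induces one slicing on the geometric generic fiber for each arc.
The two slicings have the same central charge, so their equality is an open and closed condition on $\sigma$, and it holds for Li's stability conditions.

\begin{rem}
The argument of \cite{OY26} uses the existence and full support property of stability conditions over a base, together with their deformation theorem, semistable reduction and openness.
It lets relative spherical twists act on them, compares $\Stab(\XC/S)$ with $\Stab(\XC_0)$ by path lifting, and treats products by a restriction theorem from \cite{Che25}.
None of these enters our proof of Theorem~\ref{thm:main}.
They are replaced by Lemma~\ref{lem:langton} and, for products, by the Picard--Lefschetz formula.
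The one deep input on stability conditions is Theorem~\ref{thm:li}, which concerns a single variety and also underlies \cite{OY26}.
Moreover, one criterion now covers all cases, whereas \cite{OY26} treats (3) and (6) separately by automorphisms.
The family criterion \cite[Theorem~0.2]{OY26} is recovered in Remark~\ref{rem:OY}.
We do not discuss the results of \cite{OY26} on geometric loci and braid orbits.
\end{rem}

\begin{Rels}
Two ideas come from Nordskova \cite[Lemma~2.1]{Nor26}: an identity between stability conditions with equal central charges propagates over a component, and a spherical twist shifts one of two orthogonal objects while fixing the other.
The use of a generic fiber to treat all closed fibers is due to Ouchi and Yoshida.
So are the varieties and spherical objects of Sections~\ref{sec:curves} and~\ref{sec:spinor}, apart from the lines on quintics used in \cite{Nor26}.
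We verify their properties again, largely following \cite[Sections~5 and~6]{OY26}.

The method of Section~\ref{sec:generic} is Langton's \cite{Lan75}, which was adapted to complexes in \cite{AP06,BLM21}.
The idea of viewing models as non-archimedean metrics, and of obtaining stability on the generic fiber from models with optimal reduction, belongs to the program of Haiden, Katzarkov, Kontsevich and Pandit; see \cite{HKKP26}.
We claim no priority for Proposition~\ref{prop:generic}, and we prove it in full because it carries the weight of the argument.
For the related category of complexes supported on the closed fiber, see \cite{Tod09,Fus26}.
\end{Rels}

\begin{Out}
Section~\ref{sec:prelim} states the results on stability conditions that we quote.
Section~\ref{sec:generic} constructs the slicing on the generic fiber.
Section~\ref{sec:criteria} proves Theorem~\ref{thm:intro-overlap} and deduces a criterion for disconnectedness.
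Sections~\ref{sec:curves} and~\ref{sec:spinor} check this criterion in the six cases.
\end{Out}

\section{Preliminaries on stability conditions}\label{sec:prelim}

All functors are derived.

\subsection{Slicings and masses}

For a slicing $\PC$ and $F\ne0$, we write $\phi^+_\PC(F)$ and $\phi^-_\PC(F)$ for the largest and smallest phases in the Harder--Narasimhan (HN) filtration of $F$.
The distance $d(\PC,\QC)\in[0,\infty]$ is the supremum of the numbers $|\phi^\pm_\PC(F)-\phi^\pm_\QC(F)|$.
The slicing of $\sigma\in\Stab(X)$ depends continuously on $\sigma$ for this distance.
A pre-stability condition is a pair $(Z,\PC)$ for which the support property is not required.
The mass $m(F)$ is the sum of the numbers $|Z(A)|$ over the HN factors $A$ of $F$.
Each $\PC(\phi)$ is abelian \cite[Lemma~5.2]{Bri07}, and we use four further facts.
\begin{itemize}
\item[(S1)] $d(\PC,\QC)\leq\varepsilon$ if and only if $\QC(\phi)\subset\PC([\phi-\varepsilon,\phi+\varepsilon])$ for all $\phi$ \cite[Lemma~6.1]{Bri07}.
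\item[(S2)] If $(Z,\PC)$ and $(Z,\QC)$ are pre-stability conditions with $d(\PC,\QC)<1$, then $\PC=\QC$ \cite[Lemma~6.4]{Bri07}.
\item[(S3)] For $\sigma\in\Stab(X)$ and an exact triangle $F'\to F\to F''$, one has $m(F)\leq m(F')+m(F'')$; see \cite[Proposition~3.3]{Ike21} and \cite[Proposition~2.13]{HKKP26}.
\item[(S4)] For $\sigma\in\Stab(X)$, semistable objects of bounded mass have only finitely many numerical classes. This is immediate from the support property. In particular, the masses of nonzero objects have a positive lower bound.
\end{itemize}

\subsection{The distinguished component}

Let $\Gamma$ be a complex elliptic curve and put $W=\Gamma^N$.
The quotient by signed permutations is a finite flat morphism $\pi\colon W\to\PB^N$.
Let $o\in W$ be the origin, let $H_i$ be the class of a fiber of the $i$-th projection, and define
\[
v\colon K_0(W)\to\ZZ^{2^N},\qquad
v(F)=\bigl(H_{i_1}\cdots H_{i_r}\ch_{N-r}(F)\bigr)_{i_1<\dots<i_r}.
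\]

\begin{thm}\label{thm:li}
\leavevmode
\begin{enumerate}
\item Two stability conditions on $D^b(W)$ with respect to $v$ are equal if they have the same central charge and $\OC_o$ is semistable of phase $1$ for both.
\item Let $j\colon X\hookrightarrow\PB^N$ be a smooth projective variety.
There is a stability condition $(Z_W,\QC)$ on $D^b(W)$ with respect to $v$, with $\OC_o\in\QC(1)$, such that
\[
\PC_0(\phi)=\{F\in D^b(X)\mid\pi^*j_*F\in\QC(\phi)\}
\]
is the slicing of some $\sigma_0\in\Stab(X)$.
\end{enumerate}
\end{thm}

Part (1) combines \cite[Theorem~1.1]{FLZ22} and \cite[Theorem~1.1]{LMP25}.
It appears as \cite[Theorem~5.1]{Li26}, where it is an ingredient in the proof of (2).
Part (2) is the construction of \cite[Section~6]{Li26}.
The support property for all of $\Knum(X)$ follows from \cite[Theorem~1.3]{LLL26} and \cite[Theorem~2.1]{Che26}.

We write $\Stab^\dagger(X)$ for the component containing $\sigma_0$.
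It is independent of the choices by \cite[Theorem~6.8]{LLL26} and \cite[Theorem~4.2]{Che26}.
We do not need this, and the reader may fix the embeddings used below.

\section{From the special fiber to the generic fiber}\label{sec:generic}

\begin{setup}\label{setup:dvr}
Put $R=\CB[[s]]$ and $R_e=\CB[[s^{1/e}]]$ for $e\geq1$.
The union $k$ of the fraction fields of the $R_e$ is algebraically closed.
Let $\XC\subset\PB^N_R$ be a closed subscheme, smooth over $R$, with connected special fiber $i\colon X\hookrightarrow\XC$.

A \emph{model} of $F\in D^b(\XC_k)$ is an object $\FC\in D^b(\XC_{R_e})$, for some $e$, with $\FC_k\cong F$.
It is perfect because $\XC_{R_e}$ is regular.
Its \emph{reduction} $\FC_0\in D^b(X)$ is its restriction to the special fiber, which is unchanged when $e$ is replaced by a multiple.
For $\sigma=(Z,\PC)\in\Stab(X)$, put
\[
\widetilde\PC(\phi)=\{F\in D^b(\XC_k)\mid F\text{ has a model }\FC\text{ with }\FC_0\in\PC(\phi)\}.
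\]
\end{setup}

Every $F$ has a model, since it is defined over the fraction field of some $R_e$ and bounded coherent complexes extend from open subschemes.
If $F\ne0$, then $\FC_0\neq0$ by properness and Nakayama's lemma.

\begin{prop}\label{prop:generic}
In Setup~\ref{setup:dvr}, $\widetilde\PC$ is a slicing of $D^b(\XC_k)$, and every model $\FC$ of an object $F\neq0$ satisfies
\begin{equation}\label{eq:bounds}
\phi^-_\PC(\FC_0)\leq\phi^-_{\widetilde\PC}(F)\leq\phi^+_{\widetilde\PC}(F)\leq\phi^+_\PC(\FC_0).
\end{equation}
For a second stability condition $(Z',\PC')$ we have $d(\widetilde\PC,\widetilde{\PC'})\leq d(\PC,\PC')$.
\end{prop}

The HN filtration of a reduction need not lift to the model.
Its first step does lift if the model is chosen well.

\begin{lem}\label{lem:langton}
Let $\FC\in D^b(\XC)$ with $\FC_k\ne0$, and put $I=[\phi^-_\PC(\FC_0),\phi^+_\PC(\FC_0)]$.
There is a morphism $\AC\to\GC$ in $D^b(\XC)$ such that
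\begin{equation}\label{eq:class}
\GC_k\cong\FC_k,\qquad m(\GC_0)\leq m(\FC_0),\qquad\GC_0\in\PC(I),
\end{equation}
and $\AC_0\to\GC_0$ is the first step of the HN filtration of $\GC_0$.
\end{lem}

\begin{proof}
For each $\GC$ satisfying \eqref{eq:class}, consider the triangle $A\to\GC_0\to U$ with $0\ne A\in\PC(\phi)$ and $U\in\PC(<\phi)$.
By (S4), the pair $(\phi,|Z(A)|)$ takes only finitely many values.
Call $\GC$ \emph{minimal} if this pair is lexicographically smallest, and fix a minimal $\GC$.

\emph{Step 1: an elementary modification.}
Define $\GC'$ by the triangle $\GC'\to\GC\to i_*U$, so that $\GC'_k\cong\GC_k$.
The map $\GC_0\to U$ is the composite $\GC_0\to i^*i_*U\to U$.
As $X$ is a principal divisor, the counit lies in the standard triangle $U[1]\to i^*i_*U\to U$.
The octahedral axiom therefore gives a triangle
\[
U\longrightarrow\GC'_0\longrightarrow A
\]
such that $\GC'_0\to\GC_0$ is the composite $\GC'_0\to A\to\GC_0$.
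By this triangle and (S3), $\GC'$ satisfies \eqref{eq:class} and $\phi^+_\PC(\GC'_0)\leq\phi$.
Let $A'\to\GC'_0\to U'$ be the triangle attached to $\GC'$.
Since $\GC$ is minimal, $A'$ has phase $\phi$ and $|Z(A')|\geq|Z(A)|$.

Let $K$ be the kernel in $\PC(\phi)$ of the composite $A'\to\GC_0'\to A$.
The map $K\to\GC'_0$ factors through $U\in\PC(<\phi)$, so it vanishes.
Then $K\to A'$ factors through $U'[-1]$, so it vanishes too, and $K=0$.
Thus $A'\to A$ is a monomorphism in $\PC(\phi)$ with $|Z(A')|\geq|Z(A)|$.
Hence it is an isomorphism, and $\GC'$ is again minimal.

\emph{Step 2: the limit.}
Iterating Step~1 gives a tower $\cdots\to\GC^2\to\GC^1\to\GC^0=\GC$.
Its reduction factors as
\begin{equation}\label{eq:tower}
\cdots\to\GC^2_0\to A^1\to\GC^1_0\to A^0\to\GC^0_0,
\end{equation}
where $A^0=A$ and every composite $A^{n+1}\to A^n$ is an isomorphism.
Let $\AC$ be the homotopy limit of the $\GC^n$ in $D_{\mathrm{qc}}(\XC)$.
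For every $\LC\in D_{\mathrm{qc}}(\XC)$ we have
\begin{equation}\label{eq:holim}
\RHom(\LC,\AC)\cong\mathbf{R}\varprojlim\RHom(\LC,\GC^n).
\end{equation}
For $a\in\ZZ$, let $\LC$ be the dual of the perfect complex $i_*\OC_X(a)$.
Then $\RHom(\LC,\MC)=\RG(X,\MC_0(a))$ for all $\MC$.
By \eqref{eq:tower} and \eqref{eq:holim}, the composite $\AC_0\to\GC^1_0\to A$ induces an isomorphism on $\RG(X,-\otimes\OC_X(a))$.
The line bundles $\OC_X(a)$ generate $D_{\mathrm{qc}}(X)$, so $\AC_0\to A$ is an isomorphism.
It identifies $\AC_0\to\GC_0$ with $A\to\GC_0$.

\emph{Step 3: coherence.}
It remains to see that $\AC\in D^b(\XC)$.
By \eqref{eq:holim}, $P_a=\RG(\XC,\AC(a))$ is a derived limit of perfect complexes over the complete ring $R$.
Hence $P_a$ and its cohomology modules are derived $s$-complete.
Recall that cokernels of maps between derived complete modules are derived complete, and that such a module vanishes if it vanishes modulo $s$ \cite[Tag~091N]{Stacks}.
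Consequently, a finite set that generates such a module modulo $s$ generates it.
Now $H^q(P_a)/s$ embeds into $H^q(X,A(a))$, which is finite-dimensional, and zero for almost all $q$.
So $P_a$ is a perfect complex of $R$-modules.

By Beilinson's resolution of the diagonal, the pushforward of $\AC$ to $\PB^N_R$ is an iterated extension of the objects $P_{-a}\otimes_R\Omega^a_{\PB^N_R/R}(a)[a]$ for $0\leq a\leq N$.
Therefore $\AC$ has bounded coherent cohomology.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Finitely many models can be defined over a common $R_e$, which we rename $R$.
The subcategories $\widetilde\PC(\phi)$ are then seen to be additive, with $\widetilde\PC(\phi+1)=\widetilde\PC(\phi)[1]$.
Suppose that $\FC_0\in\PC(\phi)$ and $\GC_0\in\PC(\psi)$ with $\phi>\psi$.
The $R$-module $\Hom(\FC,\GC)$ is finite, and $\Hom(\FC,\GC)/s$ embeds into $\Hom(\FC_0,\GC_0)=0$.
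Hence $\Hom(\FC_k,\GC_k)=\Hom(\FC,\GC)\otimes_Rk=0$.

Next we show that if $\FC_k\ne0$, then it has an HN filtration with phases in $I=[\phi^-_\PC(\FC_0),\phi^+_\PC(\FC_0)]$.
Let $\varepsilon>0$ be a lower bound for the masses of nonzero objects, and use induction on $\lfloor m(\FC_0)/\varepsilon\rfloor$.
Take $\AC\to\GC$ from Lemma~\ref{lem:langton}, let $\UC$ be its cone, and let $\phi\in I$ be the phase of $\AC_0$.
Then $\AC_k\in\widetilde\PC(\phi)$, the phases of $\UC_0$ lie in $I\cap(-\infty,\phi)$, and $m(\UC_0)\leq m(\FC_0)-\varepsilon$.
By induction, $\UC_k$ is zero or has an HN filtration with phases in $I\cap(-\infty,\phi)$.
The triangle $\AC_k\to\FC_k\to\UC_k$ gives the required filtration.
Thus $\widetilde\PC$ is a slicing and \eqref{eq:bounds} holds.
The last assertion follows from \eqref{eq:bounds} and (S1).
\end{proof}

\section{Criteria for disconnectedness}\label{sec:criteria}

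\subsection{Two valuations of one field}

\begin{setup}\label{setup:family}
Let $B$ be a smooth quasi-projective variety and $j\colon\XC\hookrightarrow\PB^N\times B$ a closed subvariety, smooth over $B$ with connected fibers.
Fix $b\in B(\CB)$ and put $X=\XC_b$.
Let $T\to B$ be a morphism from a smooth irreducible variety, and let $t_1,t_2\in T(\CB)$ lie over $b$.
Let $\EC\in\Perf(\XC_T)$ be nonzero on the generic fiber, and put $E_i=\EC_{t_i}\in D^b(X)$.
\end{setup}

Sending local parameters at $t_i$ to algebraically independent elements of $sR$ defines an injective local $\CB$-homomorphism $\OC_{T,t_i}\to R$.
The field $k$ of Setup~\ref{setup:dvr} thus becomes an extension of $\CB(T)$ in two ways.
Both extensions are algebraically closed of the same infinite transcendence degree, so they are isomorphic over $\CB(T)$.
We identify them.

We now have two arcs $\Spec R\to T$, centered at $t_1$ and $t_2$, with the same geometric generic point $\Spec k\to T$.
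The two pullbacks of $\XC$ have the same special fiber $X\subset\PB^N$ and the same geometric generic fiber $\XC_k\subset\PB^N_k$.
A model for the $i$-th arc will be called a \emph{model at $t_i$}.
For $(Z,\PC)\in\Stab(X)$, Proposition~\ref{prop:generic} gives two slicings $\PC^{(1)}$ and $\PC^{(2)}$ of $D^b(\XC_k)$.
We compare them under the following condition.
\begin{itemize}
\item[(N)] For every $F\in D^b(\XC_k)$, the reductions of any model of $F$ at $t_1$ and of any model of $F$ at $t_2$ have the same class in $\Knum(X)$.
\end{itemize}

\begin{thm}\label{thm:overlap}
In Setup~\ref{setup:family}, assume \textup{(N)} and put $\Sigma=\Stab^\dagger(X)$.
\begin{enumerate}
\item We have $\phi^-_\sigma(E_1)\leq\phi^+_\sigma(E_2)$ for all $\sigma\in\Sigma$.
\item If an autoequivalence $\Phi$ of $D^b(X)$ satisfies $\Phi(E_i)\cong E_i[n_i]$ with $n_1\ne n_2$, then $\Phi\Sigma\ne\Sigma$.
\end{enumerate}
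\end{thm}

The first lemma below shows that this contains Theorem~\ref{thm:intro-overlap}.
The second provides the starting point for the proof.

\begin{lem}\label{lem:num}
Condition \textup{(N)} holds if restrictions of perfect complexes on $\XC$ span $\Knum(X)_\QB$.
\end{lem}

\begin{proof}
For $\LC\in\Perf(\XC)$ and a model $\FC$ of $F$ at either point, we have $\chi(\LC_b,\FC_0)=\chi(\LC_k,F)$.
These numbers determine $[\FC_0]$.
\end{proof}

\begin{lem}\label{lem:start}
The slicing $\PC_0$ of Theorem~\ref{thm:li}\textup{(2)} satisfies $\PC_0^{(1)}=\PC_0^{(2)}$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:generic} to $(Z_W,\QC)$ and the constant family with fiber $W$.
This is allowed because its proof uses the support property only through (S4), for which the lattice of $v$ serves equally well.
We obtain slicings $\QC^{(1)},\QC^{(2)}$ of $D^b(W_k)$.
Since $v(\FC_k)=v(\FC_0)$ for every model, both pairs $(Z_W,\QC^{(i)})$ are stability conditions with respect to $v$.
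The constant model shows that $\OC_o\in\QC^{(i)}(1)$.
The field $k$ is algebraically closed of characteristic zero and has the cardinality of the continuum, so it is abstractly isomorphic to $\CB$.
Hence Theorem~\ref{thm:li}(1) applies to $W_k$ and gives $\QC^{(1)}=\QC^{(2)}$.

The functor $\Theta=\pi^*j_*$ commutes with base change, so it takes $\PC_0^{(i)}(\phi)$ into $\QC^{(i)}(\phi)$.
It kills no nonzero object, and so it preserves HN filtrations.
It follows that $\PC_0^{(i)}(\phi)=\{F\mid\Theta F\in\QC^{(i)}(\phi)\}$, which is independent of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
(1): By (N), the class $[\FC_0]\in\Knum(X)$ depends only on $F=\FC_k$.
It is additive in triangles, because every morphism in $D^b(\XC_k)$ extends to models after multiplication by a nonzero scalar.
So for $\sigma=(Z,\PC)\in\Stab(X)$, the single central charge $F\mapsto Z(\FC_0)$ makes both $\PC^{(1)}$ and $\PC^{(2)}$ into pre-stability conditions.

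Suppose that $\PC^{(1)}=\PC^{(2)}$ and that $(Z',\PC')\in\Stab(X)$ satisfies $d(\PC,\PC')<1/2$.
By Proposition~\ref{prop:generic},
\[
d(\PC'^{(1)},\PC'^{(2)})\leq d(\PC'^{(1)},\PC^{(1)})+d(\PC^{(2)},\PC'^{(2)})<1,
\]
so $\PC'^{(1)}=\PC'^{(2)}$ by (S2).
The locus where the two slicings agree is therefore open and closed in $\Stab(X)$.
By Lemma~\ref{lem:start}, it contains $\Sigma$.

The object $\EC_k\ne0$ has a model at $t_i$ with reduction $E_i$.
For $\sigma\in\Sigma$, the bounds \eqref{eq:bounds} give
\[
\phi^-_\sigma(E_1)\leq\phi^+_{\PC^{(1)}}(\EC_k)=\phi^+_{\PC^{(2)}}(\EC_k)\leq\phi^+_\sigma(E_2).
\]

(2): Suppose that $\Phi\Sigma=\Sigma$ and fix $\sigma\in\Sigma$.
Applying (1) to $\Phi^{-p}\sigma$ gives $\phi^-_\sigma(E_1)+pn_1\leq\phi^+_\sigma(E_2)+pn_2$ for all $p\in\ZZ$.
This forces $n_1=n_2$.
\end{proof}

\begin{rem}\label{rem:OY}
The proof works for any component $\Sigma$ containing one stability condition with $\PC^{(1)}=\PC^{(2)}$.
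In \cite[Theorem~0.2]{OY26}, the hypothesis of Lemma~\ref{lem:num} holds, and $\Sigma$ is the component of the member $\sigma_b$ of a given stability condition $\sigma_\bullet$ over $B$.
For such $\sigma_\bullet$, having phases in a given interval is an open condition in families \cite[Proposition~20.8]{BLM21}.
Hence $\PC_b^{(i)}(\phi)\subset\PC_k(\phi)$, where $\PC_k$ is the slicing that $\sigma_\bullet$ induces on $\XC_k$.
By (S1), $\PC_b^{(1)}=\PC_k=\PC_b^{(2)}$.

Now let the fibers $E_1,\dots,E_d$ of $\EC$ at points over $b$ be mutually orthogonal $n$-spherical objects, with $n\geq2$.
The autoequivalence $T_{E_1}^{a_1}\cdots T_{E_d}^{a_d}$ shifts $E_i$ by $a_i(1-n)$.
By part (2), applied to each pair of points, it preserves $\Sigma$ only if $a_1=\dots=a_d$.
This is the assertion of that theorem.
\end{rem}

\subsection{Spherical twists and products}

An object $E$ on a smooth projective $n$-fold $Y$ is \emph{spherical} if $E\otimes\omega_Y\cong E$ and $\RHom(E,E)\cong\CB\oplus\CB[-n]$.
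The kernel $\Cone(E^\vee\boxtimes E\to\OC_\Delta)$ then defines an autoequivalence $T_E$, with $T_E(E)\cong E[1-n]$, and $T_E(F)\cong F$ whenever $\RHom(E,F)=0$ \cite{ST01}.
Two objects are \emph{orthogonal} if $\RHom$ between them vanishes in both directions.
Fix a prime $\ell$.

\begin{setup}\label{setup:twists}
Take data as in Setup~\ref{setup:family}, writing $\YC\to B$ for the family and $Y=\YC_b$ for its fiber, of dimension $n\geq2$.
Assume the following.
\begin{enumerate}
\item[(a)] $E_1$ and $E_2$ are orthogonal spherical objects.
\item[(b)] The ring $\Hev(Y,\QB)$ is generated by first Chern classes of line bundles on $\YC$.
\item[(c)] $T\to B$ is dominant, and no nonzero class in $\Hodd(Y,\QB_\ell)$ has a finite orbit under $\pi_1(B,b)$.
\end{enumerate}
\end{setup}

\begin{thm}\label{thm:twists}
In Setup~\ref{setup:twists}, the conclusion of Theorem~\ref{thm:main} holds for $X=Y\times M$, for every smooth projective variety $M$.
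Assumption \textup{(c)} is not needed when $M$ is a point.
\end{thm}

\begin{proof}
Suppose first that $M$ is a point.
By (b), line bundles on $\YC$ span $\Knum(Y)_\QB$, so (N) holds by Lemma~\ref{lem:num}.
In particular $[E_1]=[E_2]$, and $\Psi=T_{E_1}T_{E_2}^{-1}$ acts trivially on $\Knum(Y)$.
By (a), $\Psi^p$ shifts $E_1$ by $p(1-n)$ and $E_2$ by $p(n-1)$.
Theorem~\ref{thm:overlap}(2) shows that $\Psi^p$ moves $\Stab^\dagger(Y)$ for every $p\ne0$.

For arbitrary $M$, let $\widetilde\Psi$ be the autoequivalence of $D^b(X)$ whose kernel is the exterior product of the kernel of $\Psi$ with $\OC_{\Delta_M}$.
By (b) and Poincar\'e duality, $[E_1]=[E_2]$ implies $\ch(E_1)=\ch(E_2)$.
So $\widetilde\Psi$ acts trivially on $H^*(X,\QB)$, and hence on $\Knum(X)$.
It shifts the objects $E_i\boxtimes\OC_M$ by the same amounts as before.
We can therefore conclude by Theorem~\ref{thm:overlap}(2), applied to $\XC=\YC\times M$ and $\EC\boxtimes\OC_M$, once (N) is verified for this family.

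We use $\ell$-adic cohomology, with Tate twists trivialized over $\CB$.
Smooth and proper base change along the $i$-th arc gives a ring isomorphism $\spz_i\colon H^*(\YC_k)\to H^*(Y)$.
If $\FC$ is a model of $F\in D^b(\XC_k)$ at $t_i$, then $\spz_i\otimes\mathrm{id}$ sends $\ch(F)\in H^*(\YC_k)\otimes H^*(M)$ to $\ch(\FC_0)$.
By (b), the maps $\spz_1$ and $\spz_2$ agree on $\Hev(\YC_k)$.
It is thus enough to show that the component of $\ch(F)$ in $\Hodd(\YC_k)\otimes H^*(M)$ vanishes.

Write this component as $\sum x_\nu\otimes y_\nu$, where $(y_\nu)$ is a basis of $H^*(M)$.
Since $T\to B$ is dominant, $k$ contains $\CB(B)$, and $F$ is defined over a finitely generated extension $L$ of $\CB(B)$.
The absolute Galois group of $L$ fixes $\ch(F)$ and the $y_\nu$, and so it fixes each $x_\nu$.
Its image in the \'etale fundamental group of $B$ has finite index.
Hence each $x_\nu$ has a finite monodromy orbit, and $x_\nu=0$ by (c).
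\end{proof}

For complete intersections, the cohomological assumptions are classical.

\begin{lem}\label{lem:lefschetz}
Let $B\subset\bigoplus_{\nu=1}^cH^0(\PB^r,\OC(d_\nu))$ be the open set of tuples defining a smooth complete intersection $C$ of odd dimension $r-c$.
Then $\Hev(C,\QB)$ is generated by the hyperplane class, and no nonzero class in $\Hodd(C,\QB_\ell)$ has a finite monodromy orbit.
\end{lem}

\begin{proof}
The Lefschetz hyperplane theorem gives the first assertion and shows that $\Hodd(C)=H^{r-c}(C)$.
Fix general values of the first $c-1$ equations, and vary the last one in a Lefschetz pencil.
The variety cut out by the fixed equations has even dimension, and so has no odd cohomology.
Hence the vanishing cycles $\delta$ span $H^{r-c}(C)$, and the monodromy group contains the maps $x\mapsto x\pm\langle x,\delta\rangle\delta$ \cite[Chapters~2 and~3]{Voi03}.
As $\langle\delta,\delta\rangle=0$, the $p$-th power of such a map is $x\mapsto x\pm p\langle x,\delta\rangle\delta$.
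A class with finite orbit is therefore orthogonal to every $\delta$, and it vanishes by Poincar\'e duality.
\end{proof}

\section{Examples from rigid rational curves}\label{sec:curves}

A \emph{$(-1,-1)$-curve} on a smooth projective threefold $Y$ is a smooth rational curve $C$ with $N_{C/Y}\cong\OC_{\PB^1}(-1)^{\oplus2}$.
Its structure sheaf is spherical \cite{ST01}, and disjoint curves give orthogonal objects.
If $\omega_Y$ is trivial, then $\deg N_{C/Y}=-2$ for every smooth rational curve $C$, so the condition is equivalent to $H^0(N_{C/Y})=0$.

\subsection{Complete intersection Calabi--Yau threefolds}

\begin{prop}\label{prop:cicy}
Let $Y\subset\PB^r$ be a smooth complete intersection Calabi--Yau threefold.
Suppose that it contains disjoint $(-1,-1)$-curves $C_1,C_2$ which are both lines or both conics.
Then $Y$ fits into Setup~\ref{setup:twists}.
\end{prop}

\begin{proof}
Let $\YC\to B$ be the family of Lemma~\ref{lem:lefschetz} with $\YC_b=Y$, and put
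\[
T=\{(h,f)\in\GL_{r+1}\times B\mid hC_1\subset\YC_f\}.
\]
The map $(h,f)\mapsto(h,f\circ h)$ identifies $T$ with an open subset of the product of $\GL_{r+1}$ and a vector space, so $T$ is smooth and irreducible.
Let $\EC$ be the structure sheaf of the family of curves $hC_1$.
Choose $g\in\GL_{r+1}$ with $gC_1=C_2$, and put $t_1=(1,b)$ and $t_2=(g,b)$.
Then $E_i=\OC_{C_i}$, which gives (a).
Since $H^1(N_{C_1/Y})=0$, the curve $C_1$ deforms to a line, respectively a smooth conic, on all nearby fibers.
So $T\to B$ is dominant, and Lemma~\ref{lem:lefschetz} gives (b) and (c).
\end{proof}

\begin{lem}\label{lem:lines}
The threefolds in \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} contain two disjoint lines that are $(-1,-1)$-curves.
\end{lem}

\begin{proof}
For general $Y$ of one of these five multidegrees, the scheme of lines is finite and reduced, of length greater than one \cite[Th\'eor\`emes~2.1 and~4.3]{DM98}.
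So $Y$ contains at least two lines, and each satisfies $H^0(N_{C/Y})=0$.
Pairs of distinct incident lines in $\PB^r$ form a variety of dimension $3r-2$.
There are $r-3$ equations, with $\sum d_\nu=r+1$, so containing a given pair is a condition of codimension $\sum(2d_\nu+1)=3r-1$.
Hence a general $Y$ contains no such pair.
\end{proof}

\subsection{The Dwork pencil}

The curves below are those used in \cite[Section~5.2]{OY26}, where the conics are taken from \cite{Wal12}.

\begin{lem}\label{lem:dwork}
A smooth Dwork quintic $Y$ contains two disjoint $(-1,-1)$-curves, which are lines if $\psi\ne0$ and conics if $\psi=0$.
\end{lem}

\begin{proof}
Let $f=\sum x_i^5-5\psi x_0\cdots x_4$, and let $\zeta\neq1$ be a fifth root of unity.
For a smooth curve $C\subset Y$, the space $H^0(N_{C/Y})$ is the kernel of the map $df\colon H^0(N_{C/\PB^4})\to H^0(\OC_C(5))$.

Let $\psi\ne0$, and let $C_1$ be the line $\{(u:-u:w:-w:0)\}$, with equations $x_0+x_1$, $x_2+x_3$, $x_4$.
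On triples of linear forms in $u,w$, the map $df$ is
\[
(L_1,L_2,L_3)\longmapsto5(u^4L_1+w^4L_2-\psi u^2w^2L_3),
\]
which is injective.
The automorphism $\operatorname{diag}(1,\zeta,1,\zeta,\zeta^{-2})$ of $Y$ moves $C_1$ to a disjoint line $C_2$.

Let $\psi=0$.
Choose coordinates with
\[
(x_0,\dots,x_4)=(x+u,\ x-u,\ y+w,\ y-w,\ 6^{1/5}z).
\]
On the plane $\Pi=\{x=y=z\}$ we have
\[
f=10\,z\,q_+q_-,\qquad\partial_xf=10\,g(u),\qquad\partial_yf=10\,g(w),
\]
where $q_\pm=u^2+w^2+z^2\pm\sqrt2\,uw$ and $g(u)=z^4+6z^2u^2+u^4$.
Let $C_1$ be the smooth conic with equations $x-z$, $y-z$, $q_+$.
On $C_1$ we have $q_-=-2\sqrt2\,uw$.
So an element of the kernel of $df$ consists of linear forms $L,L'$ in $u,w,z$ and a section $G$ of $\OC_{C_1}(2)$ such that
\[
g(u)L+g(w)L'=2\sqrt2\,uwz\,G\quad\text{on }C_1.
\]
Each coordinate line of $\Pi$ meets $C_1$ in two distinct points.
At the points with $u=0$ we have $g(w)=-4g(u)\ne0$, so $L-4L'\in\CB u$.
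By symmetry, $L'-4L\in\CB w$.
At the points with $z=0$ we have $g(w)=-g(u)\ne0$, so $L-L'\in\CB z$.
The identity $(L-4L')-(L'-4L)=5(L-L')$ forces all three forms to vanish.
Hence $L=L'=0$, and then $G=0$.

Let $C_2$ be the image of $C_1$ under the automorphism $u\mapsto-u$, $z\mapsto\zeta z$ of $Y$.
The planes of $C_1$ and $C_2$ meet in the line $x=y=z=0$.
On this line the conics have the equations $u^2+w^2\pm\sqrt2\,uw$, which have no common zero.
\end{proof}

\subsection{The blow-up of \texorpdfstring{$V_5$}{V5}}

\begin{prop}\label{prop:v5}
For general $x\in V_5$, the threefold $Y=\Bl_xV_5$ fits into Setup~\ref{setup:twists}.
\end{prop}

\begin{proof}
The lines on $V_5$ are parametrized by $\PB^2$.
Three of them pass through a general point, and these have trivial normal bundles; see \cite{FN89} and \cite[Section~5.1]{KPS18}.
Let $B=V_5$, and let $\YC$ be the blow-up of $V_5\times B$ along the diagonal.
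Let $T$ be the variety of pairs $(x',l)$, where $l$ is a line through $x'$.
It is a $\PB^1$-bundle over $\PB^2$ and dominates $B$.
Let $\EC$ be the structure sheaf of the family of strict transforms of $l$ in $\Bl_{x'}V_5$, and let $t_1,t_2$ correspond to two lines through $b=x$.

Their strict transforms are disjoint, because the lines have distinct tangent directions at $x$.
They are $(-1,-1)$-curves, because the blow-up twists the normal bundle by $\OC_l(-x)$.
This gives (a).
Since $b_2(V_5)=1$ and $b_1(V_5)=b_3(V_5)=0$, the whole ring $H^*(Y,\QB)$ is generated by the hyperplane class and the exceptional divisor.
This gives (b) and (c).
\end{proof}

\section{Examples from spinor bundles}\label{sec:spinor}

A smooth quadric $Q=\{q=0\}$ of even dimension at least two carries two spinor bundles $S_1,S_2$.
They are exceptional and orthogonal \cite{Kap88}.
A reflection $\rho$ in the orthogonal group of $q$ exchanges the two rulings of $Q$, and hence exchanges $S_1$ and $S_2$ \cite{Ott88}.

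\begin{prop}\label{prop:spinor}
The varieties in \textup{(4)} and \textup{(5)} of Theorem~\ref{thm:main} fit into Setup~\ref{setup:twists}.
\end{prop}

\begin{proof}
Put $r=n+2$ in case (4) and $r=n$ in case (5).
We are given a smooth even-dimensional quadric $Q=\{q=0\}\subset\PB^r$ and a smooth divisor $C=Q\cap\{f=0\}$ with $\deg f=n+1$.

In case (4), $Y=C$ is an anticanonical divisor of $Q$, and we put $E_i=S_i|_Y$.
In case (5), $Y=\Bl_C\PB^n$, and the strict transform of $Q$ gives an embedding $\iota\colon Q\hookrightarrow Y$.
The exceptional divisor restricts to $C$ on $Q$.
Hence $\iota^*\omega_Y\cong\OC_Q(-n-1)\otimes\OC_Q(C)$ is trivial, and $N_{Q/Y}\cong\omega_Q$.
Here we put $E_i=\iota_*S_i$.

In both cases $E_i\otimes\omega_Y\cong E_i$, and there is a triangle
\[
\RHom_Q(S_i,S_j)\longrightarrow\RHom_Y(E_i,E_j)\longrightarrow\RHom_Q(S_j,S_i)^*[-n].
\]
It follows by Serre duality on $Q$ from the triangle $S_j\otimes\omega_Q\to S_j\to S_j|_Y$ in case (4), and from $S_i\otimes\omega_Q^{-1}[1]\to\iota^*\iota_*S_i\to S_i$ in case (5).
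So $E_1$ and $E_2$ are orthogonal spherical objects.

Let $B$ be the space of equations of smooth complete intersections of type $(2,n+1)$ in $\PB^r$, and put $b=(q,f)$.
Let $\YC$ be the universal complete intersection in case (4), and the blow-up of $\PB^n\times B$ along it in case (5).
Put
\[
T=\{(h,f')\in\GL_{r+1}\times H^0(\PB^r,\OC(n+1))\mid(q\circ h^{-1},f')\in B\}.
\]
This variety is smooth and irreducible, and it dominates $B$.
The bundles $h_*S_1$ on the quadrics $hQ$ form a family over $T$.
Restricting it, or pushing it forward from the strict transform, gives $\EC\in\Perf(\YC_T)$.
The points $t_1=(1,f)$ and $t_2=(\rho,f)$ lie over $b$, and $\EC_{t_i}\cong E_i$.
Thus (a) holds.

In case (4), Lemma~\ref{lem:lefschetz} gives (b) and (c).
In case (5), we combine it with the monodromy-equivariant decomposition $H^*(Y)=H^*(\PB^n)\oplus H^{*-2}(C)$.
This shows that $\Hev(Y,\QB)$ is generated by the hyperplane class and the exceptional divisor, and that $\Hodd(Y)\cong\Hodd(C)$.
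\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:twists}, it suffices to place $Y$ in Setup~\ref{setup:twists}.
Proposition~\ref{prop:cicy} with Lemmas~\ref{lem:lines} and~\ref{lem:dwork} does this in cases (1)--(3), Proposition~\ref{prop:spinor} in cases (4) and (5), and Proposition~\ref{prop:v5} in case (6).
\end{proof}

\end{document}
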